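\documentclass[aps,pra,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sp}{\mathrm{Sp}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Quantum Scars of Individual Eigenstates in Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a scar formula for interacting scalar quantum fields in one, two and three spatial dimensions. The existing formula, due to Cotler and Wei, is formal, contains an unregularized determinant, and describes averages over bands of eigenstates. By resolving momenta as well as field values, we obtain a scar which is comparable to the microcanonical background and remains so as the ultraviolet cutoff is removed. We evaluate its determinant for every smooth periodic orbit. The optimal Gaussian amplitude for $k$ traversals is $\prod_j(\cosh k\lambda_jT)^{-1/2}$, and the product converges because the Lyapunov exponents $\lambda_j$ are square summable. It follows that individual eigenstates are scarred. As an example, we show that diffuse Q-clouds in $3+1$ dimensions have exactly one unstable mode, and that their enhancement grows at least as fast as $1/(m^2-\omega^2)$. In $1+1$ dimensions our results need no cutoff, and in higher dimensions the cutoff is sent to infinity as a power of $1/\hbar$.
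\end{abstract}

\maketitle

\section{Introduction}

A classical trajectory almost never finds an unstable periodic orbit, and so these orbits are invisible to classical statistical mechanics. Quantum mechanics treats them differently. A wave packet launched on such an orbit returns several times before it disperses, and the returns interfere. Heller showed that as a result some eigenstates of a chaotic system have excess intensity on the orbit, which he called a scar~\cite{heller}. Bogomolny and Berry described the effect in position space and in phase space~\cite{bogomolny,berry}, and Kaplan and Heller studied which test states measure it best~\cite{kaplan}. For finitely many degrees of freedom, the wave packet theory was proved by Paul and Uribe~\cite{paul}.

Experiments on Rydberg atom arrays~\cite{bernien,turner} raised the question of whether this mechanism operates in large systems. Scars of unstable orbits have since been found in Bose--Hubbard and spin models~\cite{hummel,evrard,pizzi}, where their strength is estimated by a product of one factor for each unstable mode (see e.g.~\cite{quasi}). In field theory, periodic solutions have been proposed as scars in holography~\cite{milekhin,liu} and in the study of heavy operators~\cite{sannino}, and oscillons have been quantized as squeezed states which are periodic at leading order~\cite{oscillon}.

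The general field-theoretic result is due to Cotler and Wei~\cite{cw}. They extended Bogomolny's formula to the band-averaged probability functional $|\Psi[\phi]|^2$ of a scalar field, and applied it to the unstable solitons called Q-clouds. Their derivation is formal. It also leaves open the value of the functional determinant which sets the size of the scar, and whether individual eigenstates are scarred in finite volume. The first of these questions is pressing. If $\mathcal N$ field modes are retained, then counting powers of $\hbar$ in their formula gives
\begin{equation}
\label{E:powercount}
\delta P_{\rm scar}/P_{\rm micro}\;\propto\;\hbar^{(\mathcal N-1)/2}\,,
\end{equation}
and so one may doubt that any scar survives in the continuum.

The goal of this paper is to prove that it does survive, and to compute it. The suppression in~\eqref{E:powercount} arises because a measurement of $\phi$ alone sums over all momenta, nearly all of which have nothing to do with the orbit. We therefore resolve the momenta too, as in~\cite{heller,paul}. Our dynamical tool is Hepp's method~\cite{hepp}, which has been developed for $P(\phi)_2$ theories in~\cite{az} and carried to all orders in~\cite{amz}. Those works concern time evolution. The new ingredients here are the spectral formula for quantum fields, its ultraviolet limit up to $3+1$ dimensions, and a sharp evaluation of the determinant which requires no normal form for the infinitely many fluctuation modes.

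We proceed as follows. Section~\ref{sec:formula} states the scar formula. Section~\ref{sec:det} evaluates the determinant and draws the consequence for individual eigenstates. Section~\ref{sec:examples} treats Q-clouds and an orbit of the continuum $\phi^4_2$ theory, and Section~\ref{sec:discuss} is a discussion. The proofs are in the appendices.

\section{Scar formula for QFT}
\label{sec:formula}

Space is a torus $\mathbb T$ of fixed side $L$ and dimension $d\le3$. We consider a complex scalar $\Phi=(\phi_1+i\phi_2)/\sqrt2$ with Lagrangian $|\partial\Phi|^2-U(|\Phi|^2)$. Here $U$ is a polynomial of degree at least two with positive leading coefficient, $U(0)=0$ and $U'(0)=m^2>0$. We write $\phi=(\phi_1,\phi_2)$, $V(\phi)=U(|\phi|^2/2)-m^2|\phi|^2/2$ and $\mu=(m^2-\nabla^2)^{1/2}$. A point of phase space is a vector
\begin{equation}
z=\tfrac1{\sqrt2}\big(\mu^{1/2}\phi+i\mu^{-1/2}\pi\big)\in\hh:=L^2(\mathbb T;\mathbb C^2)\,,
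\end{equation}
and the field equation is $i\dot z=\mu z+(2\mu)^{-1/2}V'(\phi)$. The symplectic form is proportional to $\im\langle\cdot,\cdot\rangle$, where the inner product is antilinear in its first slot.

The quantum theory acts on the Fock space over $\hh$, with vacuum $\Omega$. Let $\Pi_\Lambda$ project onto momenta $|p|\le\Lambda$, and let $\varphi_\Lambda=\Pi_\Lambda(2\mu)^{-1/2}(a+a^\dagger)$. The Hamiltonian is
\begin{equation}
\label{E:H}
H=\hbar\,a^\dagger\mu a+\int d^dx\,{:}V_\Lambda(\sqrt\hbar\,\varphi_\Lambda){:}\,,\qquad V_\Lambda=V+\hbar\,b_\Lambda\tr (V'')^2\,.
\end{equation}
We take $b_\Lambda=0$ for $d\le2$. For $d=3$ we take the usual one-loop counterterm $b_\Lambda=\frac1{16L^3}\sum_{|p|\le\Lambda}\mu_p^{-3}$. We study $\hbar\to0$ with
\begin{equation}
\label{E:cutoff}
\hbar^{-a_1}\le\Lambda\le\infty\quad(d=1)\,,\qquad\qquad \hbar^{-a_1}\le\Lambda\le\hbar^{-a_2}\quad(d=2,3)\,,
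\end{equation}
where $0<a_1\le a_2<1/6$ are fixed. For finite $\Lambda$, $H$ is the sum of a confining Schr\"odinger operator for the low modes and free oscillators for the rest, and so it has discrete spectrum. For $d=1$ these operators converge in the norm resolvent sense as $\Lambda\to\infty$ to the continuum Hamiltonian~\cite{shk,gj}, whose spectrum is therefore discrete as well. We fix any orthonormal basis of eigenstates $\Psi_n$, with energies $E_n$.

Now let $z(t)$ be a nonconstant classical solution of energy $E_c$, which is smooth in $x$ and $t$ for all times. We abbreviate $z=z(0)$, $\dot z=\dot z(0)$ and $e=\dot z/\|\dot z\|$. The decomposition $\hh=\mathbb Ce\oplus\hh_\perp$ splits Fock space into one longitudinal oscillator and a transverse Fock space. A \emph{probe} is a normalized transverse state $\chi$, independent of $\hbar$, in which all moments of the particle number are finite. With $W(w)=\exp(a^\dagger(w)-a(w))$, the intensity of an eigenstate at $z$ is
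\begin{equation}
I_n(\chi):=\big|\langle\Psi_n|\,W(z/\sqrt\hbar)\,|\Omega_\parallel\otimes\chi\rangle\big|^2\,.
\end{equation}
For $\chi=\Omega$ this is the Husimi function of $\Psi_n$. With finitely many modes, its integral over $\pi$ is a Gaussian smearing of $|\Psi_n[\phi]|^2$, which is the kind of quantity considered in~\cite{cw}.

Suppose that the solution has minimal period $T$ and abbreviated action $S=\int_0^Tdt\int d^dx\,\pi\cdot\dot\phi$. Let $M(t)$ be the linearized flow, which is a real-linear symplectic map of $\hh$. Since $M(T)e=e$, compressing $M(T)$ to $\hh_\perp$ gives a symplectic map $P$, the linearized Poincar\'e map. We can now state our first result.

\begin{theorem}
\label{T:formula}
There is a unitary $\cP$ on the transverse Fock space, depending only on the classical theory and the point $z$ of the orbit, such that $\cP W(w)\cP^\dagger=W(Pw)$ and the following holds. For every probe $\chi$ and every continuous $F$ with $|F(x)|\le C/(1+x^2)$,
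\begin{equation}
\label{E:main}
\sum_nF\Big(\frac{E_n-E_c}\hbar\Big)I_n(\chi)=\frac{\sqrt{\hbar/2\pi}}{\|\dot z\|}\left[\int dx\,F(x)\,\cS_\chi(x)+o(1)\right]
\end{equation}
as $\hbar\to0$, where
\begin{equation}
\label{E:shape}
\cS_\chi(x)=\sum_{k\in\mathbb Z}A_k(\chi)\,e^{ik(S/\hbar+xT)}\,,\qquad A_k(\chi)=\langle\chi|\cP^k|\chi\rangle\,.
\end{equation}
If the solution is not periodic then~\eqref{E:main} holds with $\cS_\chi=1$. The error is uniform in $\Lambda$ subject to~\eqref{E:cutoff}, and under bounded translations of $F$.
\end{theorem}

The theorem is proved in Appendices~\ref{app:quad} and~\ref{app:formula}. In general~\eqref{E:shape} is the Fourier series of a positive periodic measure with mean one. To compare with~\cite{cw}, take their Lorentzian window $\delta_\varepsilon$, with $\varepsilon/\hbar>0$ fixed and $E=E_c+O(\hbar)$. Then
\begin{equation}
\label{E:boxed}
\boxed{\;\sum_n\delta_\varepsilon(E-E_n)\,I_n(\chi)=\rho_{\rm micro}\left[1+2\operatorname{Re}\sum_{k\ge1}A_k(\chi)\,e^{\frac{ik}\hbar\left(S+(E-E_c)T\right)-\frac{k\varepsilon T}\hbar}+o(1)\right]\;}
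\end{equation}
where $\rho_{\rm micro}=(2\pi\hbar\|\dot z\|^2)^{-1/2}$. The probe has an asymptotically Gaussian energy distribution of variance $\hbar\|\dot z\|^2$, and $\rho_{\rm micro}$ is its density at $E_c$. This is the microcanonical prediction, and it is the whole answer at a nonperiodic point.

The amplitudes $A_k$ contain neither $\hbar$ nor $\Lambda$. For the Husimi function they are Fredholm determinants. Indeed, write $P^kw=u_kw+v_k\bar w$ and $Z_k=v_k\bar u_k^{-1}$. For a coherent state displaced from the orbit by $\sqrt\hbar\,w$, and with $w_k=P^kw-w$, we have
\begin{equation}
\label{E:fringe}
A_k\big(W(w)\Omega\big)=c_k\exp\Big(i\im\langle w,P^kw\rangle-\tfrac12\|w_k\|^2+\tfrac12\langle w_k,Z_k\bar w_k\rangle\Big)\,,\qquad |c_k|=\det(1-Z_k^\dagger Z_k)^{1/4}\,.
\end{equation}
The exponential describes the fringes around the orbit. We will show that $Z_k$ is Hilbert--Schmidt with $\|Z_k\|<1$, so that $c_k\neq0$. Thus \emph{every} smooth periodic orbit changes the Husimi function by a relative amount of order one, in contrast with~\eqref{E:powercount}.

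We also note that the theorem needs none of the four hypotheses listed in Appendix B of~\cite{cw}. These concern the uniqueness of trajectories, higher derivatives of the action, the moduli space of orbits, and nearly periodic orbits. They can be dropped because exactly one trajectory passes through a point of phase space.

\section{The determinant and individual eigenstates}
\label{sec:det}

The value of $A_k$ depends on the shape of the probe. A shape which is poorly matched to the stable modes loses amplitude for reasons unrelated to the instability. To get a property of the orbit itself, we optimize over \emph{Gaussian probes}, by which we mean normalized squeezed vacua $\chi\propto\exp(\frac12a^\dagger Za^\dagger)\Omega$.

The spectrum of $P$ outside the unit circle turns out to consist of isolated eigenvalues of finite multiplicity. We list their moduli as $e^{\lambda_1T}\ge e^{\lambda_2T}\ge\cdots$, with algebraic multiplicity, and pad the list with $\lambda_j=0$ if it is finite. The $\lambda_j$ are the Lyapunov exponents. Define
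\begin{equation}
\label{E:alpha}
\alpha_k:=\prod_{j\ge1}\frac1{\sqrt{\cosh k\lambda_jT}}\,.
\end{equation}

\begin{theorem}
\label{T:det}
For every smooth periodic orbit:
(a) $\sum_j\lambda_j^2<\infty$, and so $\alpha_k>0$;
(b) $|A_k(W(w)\chi)|\le\alpha_k$ for all Gaussian probes $\chi$, all $w\in\hh_\perp$ and all $k$;
(c) there are an angle $\theta$ and a sequence of Gaussian probes $\chi_i$ with $A_k(\chi_i)\to e^{-ik\theta}\alpha_k$ for all $k$.
\end{theorem}

The proof is in Appendix~\ref{app:det}. A single factor of~\eqref{E:alpha} is Heller's return amplitude~\cite{heller,kaplan}, and the product is what one expects for finitely many decoupled modes. The theorem says that it is the exact optimum in field theory. It allows for complex multipliers, Jordan blocks, zero modes and infinitely many unstable directions. The stable modes affect only the phase $\theta$.

For an unstable orbit the $\alpha_k$ are summable. The optimal line shape then has peaks at the energies $E_*$ satisfying
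\begin{equation}
\label{E:BS}
S+(E_*-E_c)T\in\hbar\,(\theta+2\pi\mathbb Z)\,,
\end{equation}
and the height of each peak is
\begin{equation}
\label{E:kappa}
\kappa:=\sum_{k\in\mathbb Z}\alpha_k>1\,,\qquad\qquad \kappa\ge\frac{2\sqrt\pi}{T\,\big(\sum_j\lambda_j^2\big)^{1/2}}\,.
\end{equation}
The last bound follows from $\cosh s\le e^{s^2/2}$ and Poisson summation. By part (b), no Gaussian probe has a line shape which exceeds $\kappa$.

A peak in~\eqref{E:boxed} might in principle be due to a clustering of levels, with no change in the eigenstates. We exclude this by comparing each eigenstate with itself, on and off the orbit. Choose any $w_1,\dots,w_r\in\hh_\perp$ which are not periodic points of $P$, for instance vectors along the unstable directions. The mean intensity at the displaced points is $J_n:=\frac1r\sum_iI_n(W(Rw_i)\chi)$.

\begin{corollary}
\label{C:eigen}
Suppose $\lambda_1>0$ and let $0<\eta<\kappa$. There are a Gaussian probe $\chi$ and an $s>0$ with the following property. For any such $w_i$, all sufficiently large $R$, and then all sufficiently small $\hbar$, the eigenstates with $|E_n-E_*|\le s\hbar$ satisfy
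\begin{equation}
\label{E:contrast}
\sum I_n(\chi)\ge(\kappa-\eta)\sum J_n>0\,.
\end{equation}
Here $E_*$ is the solution of~\eqref{E:BS} in $[E_c,E_c+2\pi\hbar/T)$. Consequently, for every $y>0$, at least a fraction $1-y/(\kappa-\eta)$ of $\sum I_n(\chi)$ is carried by exact eigenstates which individually obey $I_n(\chi)>yJ_n$.
\end{corollary}

The statement about the fraction matters, since even random waves have occasional large intensities. For independent complex Gaussian amplitudes and large $r$, the corresponding fraction would be $(1+y)e^{-y}$. When $\kappa$ is large, the corollary says instead that most of the intensity on the orbit belongs to eigenstates whose contrast is at least of order $\kappa$.

\section{Q-clouds and oscillating condensates}
\label{sec:examples}

We now apply these results to the example of~\cite{cw}. Let $d=3$ and
\begin{equation}
U(|\Phi|^2)=m^2|\Phi|^2-\tfrac f2|\Phi|^4+g_6|\Phi|^6\,,\qquad f,g_6>0\,.
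\end{equation}
Solutions $\Phi=e^{i\omega t}\sigma(x)$ with a localized profile are Q-balls when stable~\cite{coleman} and Q-clouds when unstable~\cite{alford}. The latter arise when $\xi^2=m^2-\omega^2$ is small. In~\cite{cw} their zero modes were analyzed numerically. We need the unstable modes, and these can be found analytically.

\begin{theorem}
\label{T:cloud}
There are $\xi_0,\ell_0,C>0$ such that for $0<\xi<\xi_0$ and $\xi L>\ell_0$ the torus carries a smooth Q-cloud with period $T=2\pi/\omega$. It has exactly one positive Lyapunov exponent $\lambda$, and $\lambda T\le C\xi^2/\omega^2$.
\end{theorem}

The proof is in Appendix~\ref{app:examples}. Thus $\alpha_k=(\cosh k\lambda T)^{-1/2}$, and by Poisson summation the optimal line shape is
\begin{equation}
\label{E:cloudshape}
\cS\Big(\frac{E-E_c}\hbar\Big)=\frac1{\sqrt{2\pi}\,\lambda T}\sum_{j\in\mathbb Z}\left|\Gamma\Big(\frac14+i\,\frac{E-E_*-j\hbar\omega}{2\hbar\lambda}\Big)\right|^2\,.
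\end{equation}
This is a comb with spacing $\hbar\omega$ and teeth of width $\hbar\lambda$. Keeping only the term $j=0$, we find
\begin{equation}
\label{E:cloudkappa}
\kappa\ge\frac{\Gamma(1/4)^2}{\sqrt{2\pi}\,\lambda T}>\frac{5.24}{\lambda T}\ge\frac{5.24}C\,\frac{\omega^2}{m^2-\omega^2}\,.
\end{equation}
By Corollary~\ref{C:eigen}, diffuse Q-clouds scar individual eigenstates with arbitrarily large contrast.

A Q-cloud is an orbit of the $\mathsf U(1)$ symmetry, and its action is $2\pi$ times its charge. The comb~\eqref{E:cloudshape} is therefore tied to charge quantization, and it is useful to have an example in which symmetry plays no such role. Take $d=1$, $\Lambda=\infty$ and $U=m^2|\Phi|^2+g_4|\Phi|^4$ with $g_4>0$. The homogeneous oscillation
\begin{equation}
\label{E:cn}
\phi_1=m\sqrt{2/g_4}\;\operatorname{cn}(\sqrt3\,mt)\,,\qquad\phi_2=0\,,
\end{equation}
with squared elliptic modulus $1/3$, has zero charge and zero momentum. The fluctuations of such solutions obey Lam\'e equations, as is familiar from preheating~\cite{greene} and from~\cite{sannino}. We check in Appendix~\ref{app:examples} that for $2\pi<mL\le7$ there are exactly two positive exponents. They have a common value $\lambda$, which tends to zero as $mL\to2\pi$. Hence
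\begin{equation}
\kappa=\sum_{k\in\mathbb Z}\frac1{\cosh k\lambda T}\ge\frac\pi{\lambda T}\,.
\end{equation}
So an interacting relativistic field theory with no cutoff has eigenstates which are scarred, with arbitrarily large contrast, by an unstable orbit that is not generated by a symmetry.

\section{Discussion}
\label{sec:discuss}

We have shown that Heller's mechanism persists for infinitely many degrees of freedom, and that the strength of a scar is fixed by the Lyapunov spectrum through~\eqref{E:alpha}. The modes of momentum $p$ are squeezed by an amount $O(|p|^{-2})$ in each period. This is square summable for $d\le3$, which is why the ultraviolet modes do not erase the scar. In $3+1$ dimensions the only divergence is in the phase of $A_k$, and the ordinary one-loop counterterm removes it, as one would anticipate from the semiclassical quantization of Dashen, Hasslacher and Neveu~\cite{dhn}.

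Our results have several limits. They concern the momentum-resolved intensity, and we have not justified the field-space formula of~\cite{cw}. For $d=2,3$ the cutoff is removed together with $\hbar$, and not at fixed $\hbar$. Our energy windows are arbitrarily small multiples of $\hbar/T$, but we do not resolve single levels. Accordingly, Corollary~\ref{C:eigen} does not say which eigenstates are scarred, or that any of them has a finite fraction of its norm near the orbit.

It would be interesting to follow the evolution beyond the Ehrenfest time, where homoclinic returns should add fine structure to the peaks. Another natural direction is field theory on a sphere. There the energies are operator dimensions, and an analog of~\eqref{E:boxed} would constrain the matrix elements of heavy operators in the regime where their semiclassical orbits become unstable~\cite{sannino}.

\appendix

\section{Quadratic fluctuations in the continuum limit}
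\label{app:quad}

Here we show that the quadratic fluctuations around a smooth solution have a limit as $\Lambda\to\infty$. Throughout the appendices, constants may depend on the solution, on $L$ and on a compact time interval, but not on $\hbar$ or $\Lambda$.

\subsection{Notation}

Let $N$ be the number operator and $\|\psi\|_r=\|(N+1)^{r/2}\psi\|$. The Weyl operators obey $W(w)W(w')=e^{-i\im\langle w,w'\rangle}W(w+w')$. We write a real-linear symplectic bijection as $gw=uw+v\bar w$, and let $\Sp$ be the group of those with $v$ Hilbert--Schmidt (HS). By Shale's theorem~\cite{shale}, each $g\in\Sp$ is implemented by a unitary $\widehat g$, unique up to a phase, with $\widehat gW(w)\widehat g^\dagger=W(gw)$. It satisfies
\begin{equation}
\label{E:squeezed}
\widehat g\,\Omega=c\,e^{\frac12a^\dagger Za^\dagger}\Omega\,,\qquad Z=v\bar u^{-1}\,,\qquad\|Z\|<1\,,\qquad|c|=\det(1-Z^\dagger Z)^{1/4}\,.
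\end{equation}
The Gaussian probes are exactly the states $\widehat g\,\Omega$. Equation~\eqref{E:fringe} follows from~\eqref{E:squeezed} and the Weyl relation.

The operator $\widehat g^\dagger N\widehat g$ is quadratic, with a bounded number-preserving kernel and HS pair kernels. It therefore maps $\|\cdot\|_{r+2}$ to $\|\cdot\|_r$ with norm at most $C_r(1+\|v\|_{\HS})^2$. Taking powers gives, for even $r$,
\begin{equation}
\label{E:moments}
\|\widehat g\psi\|_r\le C_r(1+\|v\|_{\HS})^r\|\psi\|_r\,.
\end{equation}

Let $B(x,t)=V''(\phi(x,t))$ and $D(t)=\Pi_\Lambda(2\mu)^{-1/2}B(2\mu)^{-1/2}\Pi_\Lambda$. We denote by $\cU_\Lambda(t,s)$ the propagator of
\begin{equation}
H_2(t)=a^\dagger(\mu+D)a+\tfrac12\big(a^\dagger Da^\dagger+aDa\big)+b_\Lambda\int d^dx\,\tr B^2\,.
\end{equation}
For finite $\Lambda$ this is free on all but finitely many modes. It implements the flow $w\mapsto uw+v\bar w$ of $i\dot w=\mu w+D(w+\bar w)$.

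\begin{lemma}
\label{L:quad}
On compact time intervals, $\|\cU_\Lambda(t,s)\psi\|_r\le C_r\|\psi\|_r$ for even $r$. Moreover $M(t)\in\Sp$, and $\cU_\Lambda(t,0)$ converges strongly, uniformly in $t$, to a strongly continuous family of unitaries $\cU(t)$ implementing $M(t)$.
\end{lemma}

\subsection{Convergence of the Bogoliubov transformation}

Since $\mu^{-1/2}$ is compact, $D$ converges in operator norm as $\Lambda\to\infty$. Hence $u$ and $v$ are bounded and converge in norm. Put $\tilde u=e^{i\mu t}u$, $\tilde v=e^{i\mu t}v$ and $\tilde D=e^{i\mu t}De^{-i\mu t}$. Then
\begin{equation}
\label{E:vtilde}
i\partial_t\tilde v=\tilde D\tilde v+\dot K\,\overline{\tilde u}\,,\qquad K(t):=\int_s^td\tau\,e^{i\mu\tau}D(\tau)e^{i\mu\tau}\,,
\end{equation}
and $\partial_t\tilde u$ is likewise bounded and norm convergent.

For momenta below the cutoff we have $D_{pp'}=\widehat B(p-p')/(2\sqrt{\mu_p\mu_{p'}})$, where $\widehat B(q)=L^{-d}\int Be^{-iq\cdot x}$. This coefficient and its time derivatives decay faster than any power of $\langle q\rangle=1+|q|$. With $\Sigma=\mu_p+\mu_{p'}$, an integration by parts in $\tau$ gives
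\begin{equation}
|K_{pp'}|\le\frac{C\langle p-p'\rangle^{-10}}{\Sigma\sqrt{\mu_p\mu_{p'}}}\,,\qquad\text{so}\qquad\|K\|_{\HS}^2\le C\sum_p\mu_p^{-4}<\infty\,.
\end{equation}
The last sum converges because $d\le3$. By dominated convergence, $K$ converges in HS norm. Integrating~\eqref{E:vtilde} by parts,
\begin{equation}
\tilde v(t)=-iK(t)\,\overline{\tilde u(t)}+i\int_s^td\tau\,\big(K\,\partial_\tau\overline{\tilde u}-\tilde D\tilde v\big)\,.
\end{equation}
Gr\"onwall's inequality now shows that $v$ is bounded in HS norm. Applied to the difference of two cutoffs, it shows that $v$ converges in HS norm. With~\eqref{E:moments}, this proves the bound in the lemma and $M(t)\in\Sp$. It also shows that $Z=v\bar u^{-1}$ converges in HS norm.

\subsection{Convergence of the phase}

Set $s=0$ and write $\cU_\Lambda(t,0)\Omega$ as in~\eqref{E:squeezed}. The Schr\"odinger equation gives
\begin{equation}
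\label{E:riccati}
i\dot c=\Big(\tfrac12\tr DZ+b_\Lambda\int\tr B^2\Big)c\,,\qquad i\dot Z=\mu Z+Z\mu+D+DZ+ZD+ZDZ\,.
\end{equation}
Write $e^{i\mu t}Ze^{i\mu t}=-iK+Z'$. Then $i\dot Z'=e^{i\mu t}(DZ+ZD+ZDZ)e^{i\mu t}$, and so $Z'$ and $\dot Z'$ converge in HS norm. We have $\tr DZ=\tr\dot K^\dagger(-iK+Z')$. The contribution of $Z'$ to the phase converges, because
\begin{equation}
\int_0^t\tr\dot K^\dagger Z'=\tr K^\dagger Z'\big|_t-\int_0^t\tr K^\dagger\dot Z'\,.
\end{equation}

For the other contribution, two integrations by parts give
\begin{equation}
K_{pp'}(t)=\frac{e^{i\Sigma t}D_{pp'}(t)-D_{pp'}(0)}{i\Sigma}+O\Big(\frac{\langle p-p'\rangle^{-10}}{\Sigma^2\sqrt{\mu_p\mu_{p'}}}\Big)\,.
\end{equation}
In $\int\tr\dot K^\dagger K$ the term containing $D_{pp'}(0)$ oscillates, and gains a further factor $1/\Sigma$. Up to a sum which is dominated by $C\sum_p\mu_p^{-4}$, we obtain
\begin{equation}
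\label{E:logdiv}
-\frac i2\int_0^t\tr\dot K^\dagger K=-\int_0^tdt'\sum_q|\widehat B(q)|^2\sum_{|p|,|p-q|\le\Lambda}\frac1{8\mu_p\mu_{p-q}(\mu_p+\mu_{p-q})}\,.
\end{equation}
For $d\le2$ this converges. For $d=3$ we must add the time integral of $b_\Lambda\int\tr B^2=\sum_q|\widehat B(q)|^2\sum_{|p|\le\Lambda}(16\mu_p^3)^{-1}$. The two summands differ by $O(\langle q\rangle^2\mu_p^{-4})$, and the mismatch between the ranges of $p$ contributes $O(\langle q\rangle^2/\Lambda)$. So the total converges, and hence so does $c$.

All of these limits are uniform in $t$. Since
\begin{equation}
\cU_\Lambda(t,0)\,W(w)\Omega=c\,W(uw+v\bar w)\,e^{\frac12a^\dagger Za^\dagger}\Omega
\end{equation}
and coherent states span a dense subspace, $\cU_\Lambda(t,0)$ converges strongly to a continuous family of isometries. These intertwine $W(w)$ with $W(M(t)w)$, and so are unitary by irreducibility. This proves Lemma~\ref{L:quad}. For a periodic solution, $\cU(kT)=\cU(T)^k$.

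\section{Derivation of the scar formula}
\label{app:formula}

In this appendix we prove Theorem~\ref{T:formula}. We first propagate the probe by Hepp's method~\cite{hepp,az,amz}, keeping track of the cutoff. We then integrate the return amplitude over time, as in~\cite{paul}, and finally remove the longitudinal oscillator. We take $\Lambda$ finite until the last paragraph, and write $\psi=\Omega_\parallel\otimes\chi$.

\subsection{Propagation of the probe}

Define $\psi(t)$ by
\begin{equation}
e^{-itH/\hbar}\,W(z/\sqrt\hbar)\psi=e^{iS_0(t)/\hbar}\,W(z(t)/\sqrt\hbar)\,\psi(t)\,,\qquad S_0(t)=-\int_0^tds\,\big(E_c+\im\langle z(s),\dot z(s)\rangle\big)\,.
\end{equation}
We use $W(\zeta)^\dagger\partial_tW(\zeta)=a^\dagger(\dot\zeta)-a(\dot\zeta)+i\im\langle\zeta,\dot\zeta\rangle$. Conjugation by $W(z(t)/\sqrt\hbar)$ shifts $\sqrt\hbar\,\varphi_\Lambda$ by $\Pi_\Lambda\phi(t)$ inside the Wick ordering. Upon Taylor expanding, the constant term is cancelled by $\dot S_0$ and the linear term by the field equation. This leaves $i\partial_t\psi(t)=(H_2(t)+\cV(t))\psi(t)$, where $\cV$ has three kinds of terms.

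The first kind are Wick monomials of degree $j\ge3$ from $V$, which carry a factor $\hbar^{j/2-1}$. The second are monomials of degree $j\ge1$ from the counterterm, which carry $b_\Lambda\hbar^{j/2}$. The third are terms of degree at most two which arise because $\Pi_\Lambda\phi\ne\phi$ and $\Pi_\Lambda V'(\phi)\ne V'(\phi)$. Their coefficients are $O(\hbar^\infty)$, since the solution is smooth and $\Lambda\ge\hbar^{-a_1}$.

Because $\sum_{|p|\le\Lambda}\mu_p^{-1}\le C\Lambda^2$, a monomial with a bounded coefficient $G(x)$ obeys
\begin{equation}
\Big\|\int d^dx\,G\,{:}\varphi_\Lambda^j{:}\,\psi\Big\|_r\le C\,\|G\|_\infty\,\Lambda^j\,\|\psi\|_{r+j}\,.
\end{equation}
For $d=1$ the factor $\Lambda^j$ can be omitted. Indeed, the squared $\ell^2$ norm of the kernel is at most $C\sum_q|\widehat G(q)|^2(\mu^{-1})^{*j}(q)$. The $j$-fold convolution is bounded by Young's inequality, as $\mu^{-1}\in\ell^s$ for all $s>1$. Altogether, for a fixed even $\nu$,
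\begin{equation}
\label{E:Vbound}
\|\cV(t)\psi\|_r\le C_r\,\delta\,\|\psi\|_{r+\nu}\,,\qquad\delta=\begin{cases}\hbar^{1/2}&d=1\\\hbar^{1/2-3a_2}&d=2,3\,.\end{cases}
\end{equation}

Now set $\psi^{(0)}(t)=\cU_\Lambda(t,0)\psi$ and $\psi^{(i+1)}(t)=-i\int_0^tds\,\cU_\Lambda(t,s)\cV(s)\psi^{(i)}(s)$. By Lemma~\ref{L:quad} and~\eqref{E:Vbound}, $\|\psi^{(i)}\|_r\le C\delta^i$. The sum $\psi_t=\sum_{i\le J}\psi^{(i)}(t)$ solves the equation for $\psi(t)$ up to the term $\cV\psi^{(J)}$. The exact evolution is unitary, and so $\|\psi(t)-\psi_t\|\le C\delta^{J+1}$. Choosing $J$ large, we have
\begin{equation}
\label{E:hepp}
\|\psi(t)-\psi_t\|\le C\hbar\,,\qquad\|\psi_t\|_2\le C\,,\qquad\|\psi_t-\cU_\Lambda(t,0)\psi\|\le C\delta\,.
\end{equation}
The differentiations above are legitimate when $\psi$ is in the domain of every power of $a^\dagger\mu a$, a space which is preserved by $W(z(t)/\sqrt\hbar)$, $\cU_\Lambda$ and $\cV$. The constants involve only finitely many $\|\psi\|_r$, and so~\eqref{E:hepp} extends to all probes by density.

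\subsection{The return amplitude}

Let $\mathcal C(t)=\sum_nI_n(\chi)\,e^{-it(E_n-E_c)/\hbar}$. By~\eqref{E:hepp} and the Weyl relation,
\begin{equation}
\label{E:return}
\mathcal C(t)=e^{i\Theta(t)/\hbar}\,\Big\langle\psi\Big|W\Big(\frac{z(t)-z}{\sqrt\hbar}\Big)\Big|\psi_t\Big\rangle+O(\hbar)\,,\qquad\Theta(t)=-\int_0^tds\,\im\langle z(s)-z,\dot z(s)\rangle\,.
\end{equation}
We have $\Theta(kT)=kS$. The integrand vanishes to second order at $s=kT$, and so $\Theta(kT+t')=kS+O(|t'|^3)$.

The operator $X=a(w/\|w\|)+a^\dagger(w/\|w\|)$ satisfies $[X,[X,W(w)]]=4\|w\|^2W(w)$. Therefore
\begin{equation}
\label{E:decay}
|\langle\psi|W(w)|\psi'\rangle|\le\frac{C\,\|\psi\|_2\|\psi'\|_2}{1+\|w\|^2}\,.
\end{equation}
Since $T$ is the minimal period and $\dot z\neq0$, we also have $\|z(t)-z\|\ge c\dist(t,T\mathbb Z)$ for some $c>0$.

Suppose first that $F(x)=\int dt\,\widehat F(t)e^{-itx}$ with $\widehat F$ continuous and compactly supported. The left side of~\eqref{E:main} is then $\int\widehat F\,\mathcal C\,dt$. On $|t-kT|\le T/2$ we substitute $t=kT+\sqrt\hbar\,\tau/\|\dot z\|$. By~\eqref{E:decay}, the main term in~\eqref{E:return} is dominated by $C/(1+\tau^2)$. At fixed $\tau$ we have $(z(t)-z)/\sqrt\hbar\to\tau e$ and $(\Theta-kS)/\hbar\to0$. By~\eqref{E:hepp} and Lemma~\ref{L:quad} we also have $\psi_t\to\cU(T)^k\psi$. Dominated convergence gives
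\begin{equation}
\label{E:almost}
\int dt\,\widehat F\,\mathcal C=\frac{\sqrt\hbar}{\|\dot z\|}\left[\sum_k\widehat F(kT)\,e^{ikS/\hbar}\int d\tau\,\langle\psi|W(\tau e)\,\cU(T)^k|\psi\rangle+o(1)\right]\,.
\end{equation}
Translating $F$ multiplies $\widehat F$ by a phase, and the error is uniform for bounded translations. For a nonperiodic solution, $\|z(t)-z\|\ge c|t|$ on the support of $\widehat F$, and only $k=0$ appears.

\subsection{Reduction to the Poincar\'e map}

The map $M(T)$ fixes $e$, and so preserves its symplectic complement $\mathbb Re\oplus\hh_\perp$. The map induced on the quotient by $\mathbb Re$ is $P$. It is symplectic and invertible, and its antilinear part is a compression of that of $M(T)$. Hence $P\in\Sp$.

Write $W(\tau e)=e^{-i\tau Y}$. The map $M(T)(1\oplus P)^{-1}$ fixes $e$ and moves each $w\in\hh_\perp$ by a multiple of $e$, which depends linearly on $w$. For a suitable $b\in\hh_\perp$, the unitary $\exp(Y(a^\dagger(b)-a(b)))$ implements a map with the same action on these vectors. What remains fixes $e$ and $\hh_\perp$. It is thus a shear of $\mathbb Ce$, implemented by $e^{i\beta Y^2}$ for some real $\beta$. In the representation where $Y$ is multiplication by $y$, it follows that $\cU(T)$ acts on the transverse space as
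\begin{equation}
W(yb)\,e^{i\beta y^2}\,\cP\,,
\end{equation}
where $\cP$ implements $P$. This equation defines the phase of $\cP$.

In the state $\Omega_\parallel$ the variable $y$ is a standard Gaussian. So $\langle\psi|W(\tau e)\cU(T)^k|\psi\rangle$ is the Fourier transform of the continuous function $(2\pi)^{-1/2}e^{-y^2/2}\langle\chi|(W(yb)e^{i\beta y^2}\cP)^k|\chi\rangle$. It is integrable by~\eqref{E:decay}, and Fourier inversion at $y=0$ gives
\begin{equation}
\int d\tau\,\langle\psi|W(\tau e)\,\cU(T)^k|\psi\rangle=\sqrt{2\pi}\,A_k(\chi)\,.
\end{equation}
Since $2\pi\widehat F(kT)=\int dx\,F(x)e^{ikTx}$, equation~\eqref{E:almost} becomes~\eqref{E:main}.

\subsection{General windows and the infinite cutoff}

Choose $F_0\ge0$ with compactly supported $\widehat F_0$ and with $F_0\ge1$ on $[0,1]$. The estimates above give $\int|\widehat F_0||\mathcal C|\,dt\le C\sqrt\hbar$. Translating $F_0$, we see that every energy interval of length $\hbar$ has total intensity at most $C\sqrt\hbar$. The measure $\cS_\chi$ is a periodized spectral measure of $\cP$, and so it too has bounded mass on unit intervals. After division by $\sqrt\hbar$, both sides of~\eqref{E:main} are therefore continuous in the norm $\sum_j\sup_{[j,j+1]}|F|$, uniformly in $\hbar$. Any $F$ allowed in the theorem is a limit in this norm of its convolutions with band-limited Schwartz approximate identities. This proves~\eqref{E:main} for finite $\Lambda$.

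For $d=1$ the errors are uniform over all finite $\Lambda\ge\hbar^{-a_1}$. At fixed $\hbar$, the left side of~\eqref{E:main} converges as $\Lambda\to\infty$ by resolvent convergence. So the result also holds at $\Lambda=\infty$.

\section{Optimal Gaussian probes}
\label{app:det}

Here we prove Theorem~\ref{T:det} and Corollary~\ref{C:eigen}. The idea is to regard Gaussian states as points in a space of nonpositive curvature on which $P$ acts by an isometry. This point of view on Lyapunov exponents in Hilbert space goes back to Karlsson and Margulis~\cite{km}, following Ruelle~\cite{ruelle}. The midpoint argument below is standard in metric geometry~\cite{bgs}.

\subsection{Singular values and multipliers}

Let $g\in\Sp$ act on an infinite-dimensional space, regarded as a real Hilbert space. Its polar decomposition is a unitary times a positive symplectic map with eigenvalues $e^{\pm s_j(g)}$. Here $s_1\ge s_2\ge\cdots\ge0$ and $\sum s_j^2<\infty$. By~\eqref{E:squeezed},
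\begin{equation}
\label{E:vac}
|\langle\Omega|\widehat g|\Omega\rangle|=\prod_j(\cosh s_j(g))^{-1/2}\,.
\end{equation}
Since $g$ is invertible and is a compact perturbation of a unitary, its spectrum off the unit circle consists of isolated eigenvalues of finite multiplicity. Let $\ell_1\ge\ell_2\ge\cdots$ be the logarithms of the moduli which exceed one, padded with zeros. For $g=P$ we have $\ell_j=\lambda_jT$.

\begin{lemma}
\label{L:sv}
For every $r$ we have $\sum_{j\le r}\ell_j\le\sum_{j\le r}s_j(g)$. Moreover $\lim_{n\to\infty}n^{-2}\sum_js_j(g^n)^2=\sum_j\ell_j^2<\infty$.
\end{lemma}

\begin{proof}
The $r$th exterior power satisfies $\log\|\wedge^rg^n\|=\sum_{j\le r}s_j(g^n)$. When $\ell_r>0$, the operator $\wedge^rg$ has an eigenvalue of modulus $\exp\sum_{j\le r}\ell_j$. Using this and $s_j\ge0$ for the lower bound, and submultiplicativity for the upper bound, we get
\begin{equation}
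\label{E:sandwich}
\sum_{j\le r}\ell_j\le\frac1n\sum_{j\le r}s_j(g^n)\le\sum_{j\le r}s_j(g)\,.
\end{equation}
For $\nu>0$, split $g$ into a finite-dimensional block and a block of spectral radius at most $e^\nu$. This shows that the spectral radius of $\wedge^rg$ is at most $\exp\sum_{j\le r}\max(\ell_j,\nu)$. Letting $\nu\to0$, the middle term of~\eqref{E:sandwich} tends to the left one as $n\to\infty$. Hence $s_r(g^n)/n\to\ell_r$ for each $r$. Also $s_r(g^n)/n\le\frac1r\sum_{j\le r}s_j(g)$, which is square summable in $r$ by Hardy's inequality. Dominated convergence completes the proof.
\end{proof}

This proves part (a) of the theorem. For part (b), let $\chi=\widehat h\,\Omega$ and $k>0$. The map $g=h^{-1}P^kh$ has $\ell_j=k\lambda_jT$. The first statement of the lemma is a weak majorization, and $\log\cosh$ is convex and increasing on $[0,\infty)$. Hence $\sum_j\log\cosh s_j(g)\ge\sum_j\log\cosh k\lambda_jT$, and~\eqref{E:vac} gives $|A_k(\chi)|\le\alpha_k$. By~\eqref{E:fringe}, with $P$ replaced by $h^{-1}Ph$, a displacement can only decrease the modulus. Negative $k$ follow by complex conjugation.

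\subsection{Nearly invariant Gaussian states}

\begin{lemma}
\label{L:mid}
For $g\in\Sp$, the supremum of $|\langle\chi|\widehat g|\chi\rangle|$ over Gaussian $\chi$ is at least $\exp(-\frac14\sum_j\ell_j^2)$.
\end{lemma}

\begin{proof}
Let $\mathcal G=\{h^{\mathsf T}h:h\in\Sp\}$ be the set of positive symplectic maps which differ from $1$ by an HS operator. We give it the distance $\dist(G,G')=\|\log(G^{-1/2}G'G^{-1/2})\|_{\HS}$. The map $\gamma G=g^{\mathsf T}Gg$ is an isometry, and
\begin{equation}
\label{E:disp}
\dist(G,\gamma G)^2=8\sum_js_j(hgh^{-1})^2\qquad\text{for }G=h^{\mathsf T}h\,.
\end{equation}
The geometric mean $G\#G'=G^{1/2}(G^{-1/2}G'G^{-1/2})^{1/2}G^{1/2}$ lies in $\mathcal G$, because powers of positive symplectic maps are symplectic. It is symmetric in its arguments, commutes with congruences, and obeys
\begin{equation}
\dist(G\#G',G\#G'')\le\tfrac12\dist(G',G'')\,.
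\end{equation}
For matrices these facts are in Chapters 4 and 6 of~\cite{bhatia}. They extend to our setting by finite-rank approximation, since all the operations are continuous in HS norm.

Let $\Delta(g)=\inf_G\dist(G,\gamma G)$. The point $G'=G\#\gamma G$ has $\gamma G'=\gamma G\#\gamma^2G$, and so $\dist(G',\gamma G')\le\frac12\dist(G,\gamma^2G)$. Thus $\Delta(g)\le\frac12\Delta(g^2)$. Iterating, for $n$ a power of two we get
\begin{equation}
\Delta(g)^2\le n^{-2}\Delta(g^n)^2\le8n^{-2}\sum_js_j(g^n)^2\,.
\end{equation}
The right side tends to $8\sum_j\ell_j^2$ by Lemma~\ref{L:sv}. By~\eqref{E:disp}, we can therefore choose $h$ so that $\sum_js_j(hgh^{-1})^2$ exceeds $\sum_j\ell_j^2$ by as little as we like. Take $\chi=\widehat h^\dagger\Omega$, and use~\eqref{E:vac} with $\cosh s\le e^{s^2/2}$.
\end{proof}

\subsection{Attaining the bound}

We now prove part (c). Fix $\nu>0$ different from all of the $\ell_j=\lambda_jT$, and suppose that $r$ of them exceed $\nu$. Let $\mathcal E_u$ and $\mathcal E_s$ be the real spectral subspaces of $P$ for moduli above $e^\nu$ and below $e^{-\nu}$. Let $\mathcal E'$ be the spectral subspace for the annulus in between. For $w\in\mathcal E_u$ and $w'\in\mathcal E_u\oplus\mathcal E'$,
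\begin{equation}
\im\langle w,w'\rangle=\im\langle P^{-n}w,P^{-n}w'\rangle\to0\,,
\end{equation}
and similarly for $\mathcal E_s$. So $\mathcal E_u\oplus\mathcal E_s$ is a $2r$-dimensional symplectic subspace with complement $\mathcal E'$, in which $\mathcal E_u$ and $\mathcal E_s$ are dual Lagrangian subspaces.

Choose a basis of $\mathcal E_u$ and the dual basis of $\mathcal E_s$. By Witt's theorem, applied in their complex span, some symplectic map carries these to the standard basis of a complex subspace $\mathbb C^r$. Extended by the identity, it lies in $\Sp$, and so it permutes the Gaussian probes. After conjugating by this map we have
\begin{equation}
P=(Q\oplus Q^{-\mathsf T})\oplus P'\,,\qquad\cP=\cP_1\otimes\cP'\,,\qquad(\cP_1\psi)(x)=|\det Q|^{-1/2}\psi(Q^{-1}x)\,,
\end{equation}
where $Q$ is the real $r\times r$ matrix of $P$ on $\mathcal E_u$, and $\cP'$ implements $P'$. A Gaussian integral gives
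\begin{equation}
\langle\Omega|\cP_1^k|\Omega\rangle=|\det Q^k|^{1/2}\det\Big(\frac{1+(Q^k)^{\mathsf T}Q^k}2\Big)^{-1/2}\,.
\end{equation}
By rescaling a real Jordan basis, we can make $Q$ arbitrarily close to a normal matrix with the same eigenvalues. The right side then approaches $\prod_{j\le r}(\cosh k\ell_j)^{-1/2}$.

The exponents of $P'$ are the $\ell_j$ with $j>r$, and $\sum_{j>r}\ell_j^2\to0$ as $\nu\to0$. By Lemma~\ref{L:mid} there are Gaussian states $\chi'$ with $\langle\chi'|\cP'|\chi'\rangle=e^{-i\theta'}(1-\eta')$, where $\eta'\to0$ as $\nu\to0$. Telescoping gives $\|\cP'^k\chi'-e^{-ik\theta'}\chi'\|\le|k|\sqrt{2\eta'}$. We take the probe $\Omega\otimes\chi'$, and let $\nu\to0$ along a sequence for which $\theta'$ converges modulo $2\pi$ and the error from $Q$ tends to zero for each $k$. This proves part (c).

\subsection{Individual eigenstates}

Let $\lambda_1>0$ and fix a small $\eta'>0$. By Theorem~\ref{T:det} and dominated convergence, some Gaussian $\chi$ has $\sum_k|A_k(\chi)-e^{-ik\theta}\alpha_k|<\eta'$. For small $s$ it follows that $\cS_\chi>\kappa-2\eta'$ throughout the window $|E-E_*|\le s\hbar$.

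For $k\ne0$ we have $P^kw_i\ne w_i$. We apply~\eqref{E:fringe} after conjugating $\chi$ to the vacuum. Since $\|Z_k\|<1$, it gives $A_k(W(Rw_i)\chi)\to0$ as $R\to\infty$. These amplitudes are dominated by $\alpha_k$. So for large $R$, the line shapes of the displaced probes are everywhere within $\eta'$ of $1$.

All of these line shapes are bounded by $\kappa$. We may therefore apply Theorem~\ref{T:formula} to the sharp window, by approximating its indicator function from above and below. This gives $\sum J_n>0$ and
\begin{equation}
\frac{\sum I_n(\chi)}{\sum J_n}\ge\frac{\kappa-2\eta'}{1+\eta'}-o(1)\,,
\end{equation}
which is~\eqref{E:contrast} for small $\eta'$. Finally, the eigenstates with $I_n\le yJ_n$ carry an intensity of at most $y\sum J_n\le\frac y{\kappa-\eta}\sum I_n$. This proves Corollary~\ref{C:eigen}.

\section{Lyapunov exponents of the examples}
\label{app:examples}

The map $M(T)$ is block triangular with diagonal blocks $1$, $P$ and $1$. So it is enough to find the multipliers of $M(T)$ which lie off the unit circle.

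\subsection{Q-clouds on the torus}

Setting $\sigma(x)=\xi f^{-1/2}w(\xi x)$, the profile equation becomes
\begin{equation}
\label{E:profile}
-\nabla^2w+w-w^3+\beta w^5=0\,,\qquad\beta=3g_6\xi^2/f^2\,,
\end{equation}
on a torus of side $\ell=\xi L$. The fluctuation operators are
\begin{equation}
L_+=-\nabla^2+\xi^2-3f\sigma^2+15g_6\sigma^4\,,\qquad L_-=-\nabla^2+\xi^2-f\sigma^2+3g_6\sigma^4\,.
\end{equation}

We use the following facts about the case $\beta=0$ on $\mathbb R^3$~\cite{weinstein,kwong,chang}. There is a positive radial solution $w_0$, which decays exponentially together with its derivatives. The operator $\mathcal L_+=-\nabla^2+1-3w_0^2$ has exactly one negative eigenvalue, and its kernel is spanned by the three functions $\partial_jw_0$. The operator $\mathcal L_-=-\nabla^2+1-w_0^2$ is nonnegative with kernel spanned by $w_0$. Both have essential spectrum $[1,\infty)$. Scaling shows that $y_0=-\frac12(w_0+x\cdot\nabla w_0)$ solves $\mathcal L_+y_0=w_0$, and that $\langle w_0,y_0\rangle=\frac14\|w_0\|^2>0$.

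Cut $w_0$ off smoothly and evenly at radius $\ell/4$, and place it on the torus. The eigenvalues below $1$ of the resulting operators converge to those of $\mathcal L_\pm$ as $\ell\to\infty$, with multiplicity and in each parity sector. The upper bounds come from cutting off eigenfunctions. The lower bounds come from the IMS localization formula, with a partition of unity whose gradients are $O(1/\ell)$.

The functions $\partial_jw_0$ are odd. Hence on even functions the linearization of~\eqref{E:profile} has a uniformly bounded inverse from $L^2$ to $H^2$. The space $H^2$ is an algebra contained in $L^\infty$, with constants uniform in $\ell\ge1$. The contraction mapping theorem now gives an even solution $w$, whose $H^2$ distance from the cut-off $w_0$ tends to zero as $\ell\to\infty$ and $\beta\to0$. It is smooth by elliptic regularity.

For large $\ell$ and small $\beta$, the operator $L_+/\xi^2$ therefore has one negative eigenvalue away from zero, and exactly three eigenvalues near zero. These three vanish, since the $\partial_j\sigma$ are independent zero modes. In the same way, the lowest eigenvalue of $L_-/\xi^2$ is its only one near zero, and it vanishes since $L_-\sigma=0$. Finally, the cut-off $y_0$ approximately solves the rescaled equation $L_+y=\sigma$ in the even sector. In summary:\footnote{The tables of~\cite{cw} list a negative eigenvalue for the operator corresponding to $L_-$. This cannot occur for a nodeless profile, which is then the ground state of $L_-$. We do not use those numerical results.}
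\begin{enumerate}
\item[(i)] $L_-\ge0$, with kernel spanned by $\sigma$;
\item[(ii)] $L_+$ has exactly one negative eigenvalue, whose eigenfunction we call $\zeta$;
\item[(iii)] $L_+y=\sigma$ has a solution with $\langle\sigma,y\rangle>0$;
\item[(iv)] $f\|\sigma\|_\infty^2\le C\xi^2$.
\end{enumerate}

\subsection{The unstable mode}

The counting which follows is in the spirit of Grillakis, Shatah and Strauss~\cite{gss}. In the frame rotating with the Q-cloud, the fluctuations obey
\begin{equation}
\label{E:rot}
\ddot\eta_1-2\omega\dot\eta_2+L_+\eta_1=0\,,\qquad\ddot\eta_2+2\omega\dot\eta_1+L_-\eta_2=0\,.
\end{equation}
The flow of these equations at time $T=2\pi/\omega$ is $M(T)$. They conserve $\mathcal H=\|\dot\eta\|^2+\langle\eta_1,L_+\eta_1\rangle+\langle\eta_2,L_-\eta_2\rangle$.

We first show that there is at most one unstable multiplier. Let $\mathcal E$ be the real spectral subspace of $M(T)$ for moduli above some $e^\nu>1$. It is finite-dimensional and invariant under~\eqref{E:rot}. So it lies in the domain of the generator, where $\mathcal H$ is finite. Solutions in $\mathcal E$ decay as $t\to-\infty$, and thus $\mathcal H=0$ on $\mathcal E$. If $\dim\mathcal E\ge2$, then $\mathcal E$ contains a nonzero vector with $\eta_1\perp\zeta$. By (i) and (ii), $\mathcal H=0$ then forces $\dot\eta=0$ and $L_+\eta_1=L_-\eta_2=0$. This is a static solution, which cannot belong to $\mathcal E$. Hence $\dim\mathcal E\le1$.

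Next we show that there is one. Substituting $\eta\propto e^{\lambda t}$ in~\eqref{E:rot} and eliminating $\eta_2$, we need a zero mode of the self-adjoint operator
\begin{equation}
\mathcal T(\lambda)=L_++\lambda^2+4\omega^2\lambda^2(L_-+\lambda^2)^{-1}\,.
\end{equation}
Its lowest eigenvalue is continuous for $\lambda>0$, and positive for large $\lambda$. The function $\eta_*=\zeta-y\,\langle\sigma,\zeta\rangle/\langle\sigma,y\rangle$ is orthogonal to $\sigma$. By (i)--(iii), as $\lambda\to0$,
\begin{equation}
\langle\eta_*,\mathcal T(\lambda)\eta_*\rangle\to\langle\eta_*,L_+\eta_*\rangle=\langle\zeta,L_+\zeta\rangle-\frac{\langle\sigma,\zeta\rangle^2}{\langle\sigma,y\rangle}<0\,.
\end{equation}
So the lowest eigenvalue vanishes at some $\lambda>0$.

To bound $\lambda$, note that $L_+\ge L_--2f\|\sigma\|_\infty^2$ and that $x+4\omega^2\lambda^2/x\ge4\omega\lambda$ for $x>0$. Taking $x=L_-+\lambda^2$ gives $\mathcal T(\lambda)\ge4\omega\lambda-2f\|\sigma\|_\infty^2$. Therefore
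\begin{equation}
\lambda T\le\pi f\|\sigma\|_\infty^2/\omega^2\,,
\end{equation}
which with (iv) proves Theorem~\ref{T:cloud}. Equation~\eqref{E:cloudshape} follows from $\int d\tau\,e^{ix\tau}(\cosh\tau)^{-1/2}=|\Gamma(\frac14+\frac{ix}2)|^2/\sqrt{2\pi}$.

\subsection{The oscillating condensate}

Around~\eqref{E:cn} the Fourier modes decouple. In the variable $\sqrt3\,mt$, those of momentum $p$ obey
\begin{equation}
-\eta_1''+2\operatorname{sn}^2\eta_1=\Big(\frac73+\frac{p^2}{3m^2}\Big)\eta_1\,,\qquad-\eta_2''+\frac23\operatorname{sn}^2\eta_2=\Big(1+\frac{p^2}{3m^2}\Big)\eta_2\,.
\end{equation}
These are Lam\'e equations $-\eta''+n(n+1)\mathsf k^2\operatorname{sn}^2\eta=h\eta$ with $\mathsf k^2=1/3$, and with $n=2$ and $n=1$ respectively. Above the bottom of the spectrum, the Floquet exponent is positive exactly in the spectral gaps, and it vanishes continuously at their edges. For $n=1$ the only gap is $(1,1+\mathsf k^2)$. For $n=2$ the gaps are $(1+\mathsf k^2,1+4\mathsf k^2)$ and $(4+\mathsf k^2,\,2+2\mathsf k^2+2\sqrt{1-\mathsf k^2+\mathsf k^4})$~\cite{arscott}.

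Thus $\eta_2$ is unstable exactly when $0<p^2<m^2$, and $\eta_1$ exactly when $6m^2<p^2<(1+2\sqrt7)m^2$. For $2\pi<mL\le7$ the allowed momenta $p_j=2\pi j/L$ satisfy $p_1^2<m^2<p_2^2<4m^2$ and $p_3^2>7m^2$. So the only unstable modes are the sine and cosine modes of $\eta_2$ at $p_1$. They have the same exponent, which tends to zero as $p_1\to m$.

\end{document}
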